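\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\jy}{\langle y\rangle}

\title{Nonradial isolated singularities at the Sobolev exponent on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions, with no symmetry assumption, of
\[
\Delta_{\HH^N}u+\lambda u+u^{\frac{N+2}{N-2}}=0
\]
near an isolated singularity $Q\in\HH^N$. We prove that every nonremovable singularity is asymptotically radial if and only if $N\le5$ or $\lambda\ge\frac{N(N-2)}4$, and that in these cases it is of Fowler type.

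For $N\ge7$ and every $\lambda<\frac{N(N-2)}4$, we construct nonradial solutions that tend to infinity at $Q$ and exceed any prescribed rate of growth along a sequence. For $N=6$, the Fowler classification holds when $\liminf_{x\to Q}u>\frac{6-\lambda}2$, and for every $\lambda<6$ it fails at equality.

The results also hold in $\RR^N$, with $0$ as the dividing value of $\lambda$. Thus the asymptotic symmetry theorem of Caffarelli, Gidas and Spruck extends to $-\Delta u+u=u^{(N+2)/(N-2)}$ exactly when $N\le5$.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Hyperbolic space; critical exponent; isolated singularity; asymptotic symmetry; Fowler solution; bubbling.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35J61, 35A21, 35B33, 35B44, 58J05.

\section{Introduction}

Fix $N\ge3$ and a point $Q$ of the hyperbolic space $\HH^N$, and write $r$ for the distance to $Q$. We are concerned with positive classical solutions of
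\begin{equation}\label{eq1}
\Delta_{\HH^N}u+\lambda u+u^p=0\quad\text{in }\{0<r<r_0\},\qquad p=\frac{N+2}{N-2},
\end{equation}
where $\lambda\in\RR$ and $r_0>0$. Both the curvature and the linear term disappear under rescaling at $Q$. One therefore expects the singularities of \eqref{eq1} to be those of the Euclidean equation $-\Delta u=u^p$. This paper determines exactly when that is true.

Put
\[
\kappa=\frac{N-2}2,\qquad \lambda_*=\frac{N(N-2)}4 .
\]
In the ball model centred at $Q$ the metric is $\varrho^2|dx|^2$, where $\varrho=(1-|x|^2/4)^{-1}$. We have $|x|=2\tanh\frac r2$ and $\varrho|x|=\sinh r$. The function $v=\varrho^\kappa u$ satisfies
\begin{equation}\label{eq2}
-\Delta v+a(x)v=v^p
\end{equation}
in a punctured ball, with $a=(\lambda_*-\lambda)\varrho^2$. By a \emph{Fowler profile} we mean a positive periodic solution, possibly the constant $\kappa^\kappa$, of
\begin{equation}\label{fowler}
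\psi''-\kappa^2\psi+\psi^p=0\qquad\text{in }\RR .
\end{equation}
The constant profile corresponds to $U_s(r)=(\kappa/\sinh r)^\kappa$.

\medskip

For subcritical powers in $\RR^N$, isolated singularities were classified by Lions \cite{L}, Aviles \cite{A}, and Gidas and Spruck \cite{GS}. At the Sobolev exponent, Caffarelli, Gidas and Spruck \cite{CGS} proved that a nonremovable singularity is described by a Fowler profile. Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS} obtained a rate of convergence. More generally, \cite{CGS} shows that solutions of $-\Delta u=g(u)$ are \emph{asymptotically radial}, in the sense that the quotient of $u$ by its spherical mean tends to one. The main hypothesis there is that $t^{-p}g(t)$ is nonincreasing; see also \cite{CL95,Li}. It excludes $g(t)=t^p-t$.

For the Yamabe equation of a general smooth metric, the Fowler classification was proved by Marques \cite{M} for $N\le5$ and by Xiong and Zhang \cite{XZ} for $N=6$. Caju, do \'O and Silva Santos \cite{CDS} allowed a linear potential when $N\le5$. Recently Han, Jiang, Wang, Xiong and Zhang \cite{H1,H2} showed that the classification for the Yamabe equation holds exactly when $N\le29$. In their counterexamples the metric is constructed together with the solution. The same is true of the coefficient $K$ in Taliaferro's large solutions of $-\Delta u=Ku^p$ \cite{T}. Equation \eqref{eq1} is invariant under all isometries and leaves no coefficient to choose.

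On $\HH^N$, finite energy solutions were studied by Mancini and Sandeep \cite{MS}, and radial solutions by Bandle and Kabeya \cite{BK}. Our starting point is the work of Huang, Jiang and Zhao \cite{HJZ}, who construct radial singular solutions on both sides of the Sobolev exponent. At that exponent they treat $\lambda=\lambda_*$, and show that the radial singular solutions are the functions $(\sinh r)^{-\kappa}\psi(\ln\tanh\frac r2)$ with $\psi$ a Fowler profile.

\medskip

Here $\lambda$ is arbitrary and no symmetry is assumed. The first theorem lists the cases in which these functions still describe every singularity.

\begin{thm}\label{thm1}
Let $u$ be a positive solution of \eqref{eq1}. Assume one of the following:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $3\le N\le5$;
\item $\lambda\ge\lambda_*$;
\item $N=6$ and $\liminf_{x\to Q}u(x)>\frac{6-\lambda}2$.
\end{enumerate}
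Then either the singularity is removable, or there are a Fowler profile $\psi$ and $\sigma>0$ such that
\[
u(x)=(\sinh r)^{-\kappa}\Bigl(\psi\bigl(\ln\tanh\tfrac r2\bigr)+O(r^\sigma)\Bigr)\qquad\text{as }x\to Q .
\]
\end{thm}

Cases (i) and (ii) overlap with the works quoted above, and we include them because one short argument covers all three. Our main results show that the list cannot be enlarged. In high dimensions there is no pointwise upper bound of any kind.

\begin{thm}\label{thm2}
Let $N\ge7$ and $\lambda<\lambda_*$, and let $\Phi:(0,1)\to(0,\infty)$ be continuous. For some $r_0>0$ there are a positive solution $u$ of \eqref{eq1}, a geodesic ray $\Sigma$ from $Q$, and points $P_j\in\Sigma$ tending to $Q$ such that
\[
\liminf_{x\to Q}\frac{u(x)}{U_s(r)}=1,\qquad
\lim_{j\to\infty}\frac{u(P_j)}{\Phi(r(P_j))}=+\infty .
\]
Moreover, $u/U_s\to1$ as $x\to Q$ outside any cone about $\Sigma$.
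\end{thm}

In dimension six the threshold in (iii) is attained, by a singularity at which the solution does not tend to infinity.

\begin{thm}\label{thm3}
Let $N=6$ and $\lambda<6$. For some $r_0>0$ and $\beta\in(0,2)$ there is a positive solution of \eqref{eq1} with
\[
\liminf_{x\to Q}u(x)=\frac{6-\lambda}2,\qquad \limsup_{x\to Q}r^{4+\beta}u(x)>0 .
\]
It converges to $\frac{6-\lambda}2$ along some geodesic ray ending at $Q$.
\end{thm}

Taking $\Phi=U_s$ and combining the three theorems gives the following.

\begin{cor}
All positive solutions of \eqref{eq1}, for all $r_0>0$, are asymptotically radial if and only if $N\le5$ or $\lambda\ge\lambda_*$. Those tending to $+\infty$ at $Q$ are all asymptotically radial if and only if $N\le6$ or $\lambda\ge\lambda_*$.
\end{cor}

In particular, asymptotic symmetry fails for $\Delta_{\HH^N}u+u^p=0$ when $N\ge6$. The proofs use only that $a$ in \eqref{eq2} is smooth and radial, with $a(0)\ne0$ or $a\equiv0$. Hence the results hold in $\RR^N$ and on the round sphere, with $a(0)$ in place of $\lambda_*-\lambda$. The choice $a\equiv1$ shows that the monotonicity hypothesis of \cite{CGS} cannot be dropped, even for a linear perturbation of $t^p$. Our examples are local; we do not claim that they extend to $\HH^N\setminus\{Q\}$.

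\medskip

The constructions rest on two balance laws. If $a>0$ and $N\ge6$, a bubble of scale $\eps$ can sit on a background $b$ where $\eps^{\kappa-2}b$ has a prescribed positive value and $\nabla b$ nearly vanishes. A radial singular background has no critical point, so each bubble has to be held away from the pole by the others. For $N\ge7$ we arrange this with an infinite chain along a ray, whose tension at each point carries the weight of the part nearer the pole. Finite towers placed on the bubbles of the chain give the arbitrary growth. For $N=6$ we use a geometric sequence of regular heptagons on a bounded background.

Several ingredients have precedents. Finite rings of bubbles for critical equations with a potential appear in \cite{CWY}, and towers in \cite{CL99,P}. The balance between potential and background in dimension six is known from the work of Druet and Hebey \cite{DH}. We split the equation into inner and outer problems in the spirit of \cite{CDM}. The Pohozaev argument in Lemma~\ref{lower} follows \cite{CL99,KMPS,M}.

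Sections~\ref{S2}, \ref{S3} and \ref{S4} contain the proofs of Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}. The appendix states the results we quote and proves two solvability lemmas.

\textit{Notation.} A bar over $v$ or $W$ denotes the spherical mean. We write $\jy=(1+|y|^2)^{1/2}$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. Set
\[
U=\alpha\jy^{-2\kappa},\quad \alpha=(N(N-2))^{\kappa/2},\quad
\mathcal L=-\Delta-pU^{p-1},\quad
Z_0=\frac{|y|^2-1}{|y|^2+1}U,\quad Z_l=-\partial_lU .
\]
Then $-\Delta U=U^p$ and $\mathcal LZ_l=0$ for $0\le l\le N$. With $\mm=\int U^p=(N-2)|S^{N-1}|\alpha$,
\begin{equation}\label{moments}
\int pU^{p-1}Z_0=\int pU^{p-1}y_lZ_l=\mm\quad(1\le l\le N),\qquad
\int UZ_0=\frac1\kappa\int U^2\in(0,\infty].
\end{equation}
Fix a smooth radial $\chi\ge0$, $\chi\not\equiv0$, supported in the unit ball. Let $\chi_l$ be the multiples of $\chi Z_l$ with $\int\chi_kZ_l=\delta_{kl}$. The spaces $X,Y,H$, the norm $\|\cdot\|_*$ and the maps $\phi[f]$, $c_l[f]$, $\mathcal G$ are defined in the appendix.

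\section{Proof of Theorem \ref{thm1}}\label{S2}

Let $v>0$ solve \eqref{eq2} in a punctured ball. By Lemma~\ref{known}(c), $v^p$ is integrable near $0$, and \eqref{eq2} holds in distributions up to a Dirac mass. That mass vanishes because $|x|^{2-N}\notin L^p_{\rm loc}$. Hence $\bar v(\rho)=o(\rho^{2-N})$. The maximum principle for $-\Delta+a$ in small punctured balls gives
\begin{equation}\label{minp}
\inf_{0<|x|\le\rho}v\ge\tfrac12\min_{|x|=\rho}v>0 .
\end{equation}
Put $b(\rho)=\bar v(\rho)+\rho\bar v'(\rho)/(N-2)$. Since $\rho^{N-2}\bar v(\rho)=(N-2)\int_0^\rho t^{N-3}b(t)\,dt$,
\begin{equation}\label{bdelta}
\limsup_{\rho\to0}b(\rho)\ge\liminf_{x\to0}v(x)>0 .
\end{equation}
In this section one of (i)--(iii) is assumed.

\begin{lem}\label{upper}
The function $|x|^\kappa v$ is bounded near $0$.
\end{lem}
\begin{proof}
Suppose not. The usual point selection and Lemma~\ref{known}(a) give $x_k\to0$ and $\eps_k=o(|x_k|)$ such that $v_k(y)=\eps_k^\kappa v(x_k+\eps_ky)\to U$ in $C^2_{\rm loc}(\RR^N)$. By the inverse function theorem we may adjust $x_k,\eps_k$ so that $\phi=v_k-U$ satisfies $\int\phi\chi_l=0$ for all $l$.

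Fix a small $\rho>0$. Write $\eps=\eps_k$, $\Omega=\{y:|x_k+\eps y|<\rho\}$ and $a_k=\eps^2a(x_k+\eps y)$. Then
\[
\mathcal L\phi=\nu-a_kv_k\quad\text{in }\mathcal D'(\Omega),\qquad
\nu=v_k^p-U^p-pU^{p-1}\phi\ge0 .
\]
Set $M_k=\eps^\kappa+\int_\Omega U(\nu+|a_k|v_k)$.

For fixed $R\ge2$, Lemma~\ref{inner}(a) gives $\Psi$ with $\|\Psi\|_X\le C_R$ and $\mathcal L\Psi=\one_{B_R}\operatorname{sgn}\phi-\sum c_l\chi_l$. This function is smooth near the singular point of $\phi$. On $\partial\Omega$ we have $|\phi|+\eps^{-1}|\nabla\phi|\le C\eps^\kappa$. Green's formula therefore yields $\int_{B_R}|\phi|\le C_{R,\rho}M_k$. On $B_R$ we have $\nu\le C_R\phi^2=o(|\phi|)$, so $\int_{B_R}\nu=o(M_k)$. Since $Z_0/U\to1$ at infinity, it follows that $\int_\Omega(U-Z_0)\nu=o(M_k)$.

Now apply Green's formula with $Z_0$. The boundary term is $-\mm\eps^\kappa(b(\rho)+o(1))$, and so
\begin{equation}\label{balance}
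\int_\Omega U\nu+\mm\eps^\kappa b(\rho)-\int_\Omega Z_0a_kv_k=o(M_k).
\end{equation}
We choose $\rho$ so that the left side is at least $cM_k$ with $c>0$, which is a contradiction.

\textit{Case 1.} $a\equiv0$ or $a(0)<0$. Take $\rho$ small with $b(\rho)>0$, and $R\ge2$ with $\int_{B_R}UZ_0>0$. On $B_R$ we have $v_k\to U$, and outside $B_R$ we have $Z_0\ge U/2$. Thus $-\int_\Omega Z_0a_kv_k\ge c\int_\Omega U|a_k|v_k$, as required.

\textit{Case 2.} (i) or (iii) holds. Then $p\ge2$, so $\nu\ge c|\phi|^p$. Young's inequality gives $|a_k\phi|\le\frac12\nu+C\eps^{\kappa+2}$, whence
\[
\int_\Omega U|a_k\phi|\le\tfrac12\int_\Omega U\nu+C\rho^2\eps^\kappa ,
\]
with $C$ independent of $\rho$. Let $\Gamma_*=0$ if $N\le5$ and $\Gamma_*=a(0)/2$ if $N=6$. Direct integration and \eqref{moments} give
\[
\int_\Omega|a_k|U^2=O(\eps^\kappa),\qquad \int_\Omega Z_0a_kU=\mm\eps^\kappa(\Gamma_*+o(1)).
\]
Hence $M_k\le C(\eps^\kappa+\int_\Omega U\nu)$, while the left side of \eqref{balance} is at least
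\[
\tfrac12\int_\Omega U\nu+\mm\eps^\kappa\bigl(b(\rho)-\Gamma_*-C\rho^2-o(1)\bigr).
\]
By \eqref{bdelta} we can take $\rho$ with $b(\rho)>\Gamma_*+C\rho^2$.
\end{proof}

By Lemma~\ref{upper}, $v$ satisfies a uniform Harnack inequality on dyadic annuli. From now on the singularity is nonremovable. Then $v$ is unbounded, and \eqref{minp} shows that $v\to+\infty$ at $0$. Put $\rho=|x|=e^{-t}$ and $W(t,\theta)=\rho^\kappa v(\rho\theta)$, so that
\begin{equation}\label{cyl}
W_{tt}+\Delta_\theta W-(\kappa^2+\rho^2a)W+W^p=0 .
\end{equation}
The energy
\[
\mathcal P(t)=\int_{S^{N-1}}\Bigl(\frac{|\nabla_\theta W|^2-W_t^2+(\kappa^2+\rho^2a)W^2}2-\frac{W^{p+1}}{p+1}\Bigr)
\]
has derivative $\frac12\int\partial_t(\rho^2a)W^2$. It therefore has a limit, and
\begin{equation}\label{poh}
\mathcal P(t)=\mathcal P(\infty)+\int_{B_\rho}\bigl(a+\tfrac12x\cdot\nabla a\bigr)v^2 .
\end{equation}

\begin{lem}\label{lower}
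We have $\liminf_{t\to\infty}\overline W(t)>0$.
\end{lem}
\begin{proof}
Suppose first that $\overline W\to0$. Then $v^{p-1}-a=o(|x|^{-2})$. For small $\eta>0$, comparison with the supersolutions $|x|^{-\eta}$ and $|x|^{\eta-2\kappa}$ gives $v\le C|x|^{-\eta}$. Thus $\Delta v\in L^N$ near $0$ and $v$ is bounded, a contradiction.

So if the lemma fails, $\overline W$ has local minima $t_k\to\infty$ with $\overline W(t_k)\to0$. Along a subsequence, $W(t_k+t,\theta)/\overline W(t_k)$ converges in $C^2_{\rm loc}$. The limit corresponds to a positive harmonic function on $\RR^N\setminus\{0\}$, and its mean has a critical point at $t=0$. It is therefore $\cosh\kappa t$. Hence $\mathcal P(t_k)\asymp\overline W(t_k)^2$ and $\mathcal P(\infty)=0$. With $\rho_k=e^{-t_k}$, \eqref{poh} gives
\[
\rho_k^{N-2}\bar v(\rho_k)^2\le C\int_{B_{\rho_k}}\bigl(a+\tfrac12x\cdot\nabla a\bigr)v^2 .
\]
This is impossible in case (ii). If $N\le6$, then $v^2\le2(v^p-av)=-2\Delta v$ near $0$. The right side is then at most $C\rho_k^{N-1}|\bar v'(\rho_k)|=C\kappa\rho_k^{N-2}\bar v(\rho_k)$. This contradicts $v\to\infty$.
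\end{proof}

\textbf{Proof of Theorem~\ref{thm1}.}
By the two lemmas and Lemma~\ref{known}(a), every limit of translates of $W$ is a Fowler profile $\psi$. All these limits have the same energy
\[
P=\tfrac12(\kappa^2\psi^2-\psi'^2)-\tfrac1{p+1}\psi^{p+1}>0 .
\]
Let $z(t)=\|W-\overline W\|_{L^2(S^{N-1})}$. Since $\kappa^2+N-1=N^2/4$, equation \eqref{cyl} gives
\[
z''\ge\bigl(\tfrac{N^2}4-p\overline W^{p-1}-o(1)\bigr)z\qquad\text{where }z>0 .
\]
For $n=N/(N-2)$, equation \eqref{fowler} implies (compare \cite{KMPS})
\[
\bigl(-\partial_t^2+\tfrac{N^2}4-p\psi^{p-1}\bigr)\psi^n=2Pn(n-1)\psi^{n-2}>0 .
\]
Thus $\overline W^ne^{\pm\sigma t}$ are positive supersolutions of the inequality for $z$ when $\sigma>0$ is small and $t$ is large. The maximum principle gives $z=O(e^{-\sigma t})$. Since $\nabla_\theta W$ is bounded, after decreasing $\sigma$ we obtain
\[
W-\overline W=O(e^{-\sigma t}),\qquad
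\overline W''-\kappa^2\overline W+\overline W^p=O(e^{-\sigma t}).
\]
The energy of $\overline W$ then converges to $P$ exponentially.

If $P$ is the energy of the constant profile, which is a nondegenerate maximum, then $\overline W\to\kappa^\kappa$ exponentially. Otherwise use action-angle coordinates near the periodic orbit of energy $P$. The angular velocity of $(\overline W,\overline W')$ converges exponentially to that of the orbit. Hence $\overline W-\psi$ decays exponentially for one translate $\psi$ of the orbit. Finally $W=(\sinh r)^\kappa u$, and reflections and translations preserve Fowler profiles.\qed

\section{Proof of Theorem \ref{thm2}}\label{S3}

We begin with the gluing scheme, which is also used in Section~\ref{S4}. Suppose we are given points $x_i$, scales $\eps_i$, small functions $f_i\in Y$ and a positive function $w$. Put
\begin{equation}\label{ansatz}
\begin{gathered}
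V_i(x)=\eps_i^{-\kappa}(U+\phi[f_i])\Bigl(\frac{x-x_i}{\eps_i}\Bigr),\qquad v=w+\sum_iV_i,\\
\mathcal N=v^p-w^p-\sum_iV_i^p-a\sum_iV_i .
\end{gathered}
\end{equation}
Choose a splitting $\mathcal N=F_0+\sum_iF_i$, and let $\tilde f_i(y)=\eps_i^{\kappa+2}F_i(x_i+\eps_iy)$. Assume that
\begin{equation}\label{system}
f_i=\tilde f_i\quad\text{for all }i,\qquad -\Delta w+aw=w^p+F_0 .
\end{equation}
Then, by Lemma~\ref{inner}(b), $v$ solves \eqref{eq2} outside those balls $B(x_i,\eps_i)$ for which some $c_l[f_i]$ is nonzero. Our series will converge in $C^1_{\rm loc}$ away from $0$, so $v$ is smooth where it solves the equation.

In the rest of this section $N\ge7$ and $a(0)>0$, so $p<2$. The integer $J$ is large. The symbol $o(\cdot)$ refers to $J\to\infty$, uniformly in all indices and unknowns, and constants do not depend on $J$. Set
\[
q=\kappa-2,\quad w_0=\kappa^\kappa|x|^{-\kappa},\quad
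\Gamma=\frac{a(0)}{\kappa\mm}\int U^2,\quad
\zeta=\sum_{n\ge1}n^{-2\kappa},\quad \vartheta=\frac q{\kappa+1}.
\]
Define $A,B>0$ by
\begin{equation}\label{AB}
2\zeta\alpha A^\kappa(qB)^{-2\kappa}=\vartheta\kappa^\kappa B^{-\kappa},\qquad
\Gamma A^{-q}=(1+\vartheta)\kappa^\kappa B^{-\kappa}.
\end{equation}
These equations prescribe $A/B$ and $A^q/B^\kappa$, so they have a unique solution. Let
\[
\bar r_j=Bj^{-q},\qquad \bar m_j=\alpha A^\kappa j^{-\kappa^2},\qquad \bar w_j=\kappa^\kappa\bar r_j^{-\kappa}.
\]
A sequence $\xi=(s_j,t_j)_{j\in\ZZ}$ with entries in $[-\frac14,\frac14]$ determines a chain, indexed by $j\ge J$, through
\[
m_j=\alpha\eps_j^\kappa=\bar m_j(1+s_j),\qquad
r_j=\sum_{i\ge j}(\bar r_i-\bar r_{i+1})(1+t_i),\qquad x_j=r_je_N .
\]
Thus $\eps_j\asymp j^{-\kappa}$, $r_j-r_{j+1}\asymp j\eps_j$ and $r_j\asymp j^2\eps_j$.

Call $i\neq j$ \emph{near} if $j/2\le i\le2j$, and \emph{far} otherwise. For far indices, $|r_i-r_j|\asymp\max(r_i,r_j)$. We shall use repeatedly that
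\begin{equation}\label{sums}
\frac{m_i}{|r_i-r_j|^{2\kappa}}\asymp\frac{\bar w_j}{|i-j|^{2\kappa}}\quad(i\text{ near }j),\qquad
\sum_i\frac{m_i}{\max(r_i,r_j)^{2\kappa}}\le\frac{C\bar w_j}j .
\end{equation}
For the second estimate, note that $\bar w_j\asymp j^{\kappa q}$ and $\kappa q>1$. The terms with $i\le j$ are at most $Ci^{\kappa q-2\kappa}\le Cj^{\kappa q-1}i^{1-2\kappa}$. The remaining terms add up to $O(j^{\kappa q+1-2\kappa})$.

The leading part of the background of the $j$th bubble is
\[
b_j^0(x)=w_0(x)+\sum_{i\ne j}m_i|x-x_i|^{-2\kappa}.
\]
For $j\ge2J$ we measure the failure of balance by
\begin{equation}\label{E}
\mathcal E_j=\biggl(\frac{b_j^0(x_j)-\Gamma\eps_j^{-q}}{\vartheta\bar w_j},\
\frac1{\Theta_j}\sum_{k>j}m_k\partial_Nb_k^0(x_k)\biggr),\qquad
\Theta_j=\kappa\sum_{k>j}\frac{\bar m_k\bar w_k}{\bar r_k}.
\end{equation}
The terms of $\Theta_j$ are proportional to $k^{-\kappa-2}$. The norm of an infinite matrix will be the supremum of its absolute row sums.

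\begin{lem}\label{chain}
There are matrices $\mathcal M$ and $\mathcal R$, with norms bounded independently of large $J$, such that $\mathcal M\mathcal R$ is the identity on bounded sequences indexed by $j\ge2J$, and
\[
\mathcal E=\mathcal M\xi+O(\|\xi\|_\infty^2)+o(1).
\]
\end{lem}
\begin{proof}
\textbf{Step 1.} We linearize. The forces among bubbles of index greater than $j$ are absolutely summable and cancel in pairs. Hence
\[
\sum_{k>j}m_k\partial_Nb_k^0(x_k)
=2\kappa\sum_{i\le j<k}\frac{m_im_k}{(r_i-r_k)^{2\kappa+1}}-\kappa\sum_{k>j}\frac{m_kw_0(x_k)}{r_k}.
\]
By \eqref{sums}, far pairs contribute $O(1/j)$ to each component of $\mathcal E_j$.

Let $t_{ik}$ be the mean of $t_n$ over $\min(i,k)\le n<\max(i,k)$. For fixed $i-j$ and $k-j$, the definitions of $A,B,\vartheta$ give
\begin{align*}
\frac{m_i}{\vartheta\bar w_j|r_i-r_j|^{2\kappa}}&=\frac{1+s_i+o(1)}{2\zeta|i-j|^{2\kappa}(1+t_{ij})^{2\kappa}},\\
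\frac{2\kappa m_im_k}{\Theta_j(r_i-r_k)^{2\kappa+1}}&=\frac{(1+s_i)(1+s_k)+o(1)}{\zeta(k-i)^{2\kappa+1}(1+t_{ik})^{2\kappa+1}} .
\end{align*}
For all near pairs these quantities are at most $C|i-j|^{-2\kappa}$ and $C(k-i)^{-2\kappa-1}$. The expansions may therefore be summed.

Identify a sequence $f$ with the step function $f_{\lfloor x\rfloor}$, and put
\[
\mathcal A_\mu f(x)=\mu\int_1^\infty f(x\tau)\tau^{-\mu-1}\,d\tau .
\]
Then $r_j=\bar r_j(1+\mathcal A_qt(j))$ and $\Gamma\eps_j^{-q}=(1+\vartheta)\bar w_j(1+s_j)^{-q/\kappa}$. The terms of order zero in $\mathcal E_j$ cancel. We obtain the stated expansion with $\mathcal M=\mathcal T+\mathcal K$, where
\[
(\mathcal T\xi)_j=\begin{pmatrix}
\displaystyle\frac{2\kappa-1}\kappa s_j+\frac1{2\zeta}\sum_{i\ne j}\frac{s_i-2\kappa t_{ij}}{|i-j|^{2\kappa}}\\[3mm]
\displaystyle\frac1\zeta\sum_{i\le j<k}\frac{s_i+s_k-(2\kappa+1)t_{ik}}{(k-i)^{2\kappa+1}}
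\end{pmatrix},\qquad
\mathcal K\xi=\begin{pmatrix}
-\frac{\kappa(\kappa+1)}q\mathcal A_qt\\[1mm]
\mathcal A_{\kappa+1}\bigl((\kappa+1)\mathcal A_qt-s\bigr)
\end{pmatrix}.
\]
The sums defining $\mathcal T$ run over $\ZZ$.

\textbf{Step 2.} We invert two model operators. The operator $\mathcal T$ is a convolution on $\ZZ$ with summable kernel. For finitely supported $\xi$,
\[
\sum_j(s_j,-\kappa t_j)\cdot(\mathcal T\xi)_j
=\frac{\kappa-1}\kappa\sum_js_j^2+\frac1\zeta\sum_{i<k}\frac{\frac12(s_i+s_k-2\kappa t_{ik})^2+\kappa t_{ik}^2}{(k-i)^{2\kappa}}
\ge c\|\xi\|_{\ell^2}^2 .
\]
So its symbol is everywhere invertible. By Lemma~\ref{known}(d), $\mathcal T^{-1}$ has a summable kernel. On constant sequences $\mathcal T$ acts by the invertible matrix
\[
T_0=\begin{pmatrix}(3\kappa-1)/\kappa&-2\kappa\\2&-2\kappa-1\end{pmatrix}.
\]
On $L^\infty(0,\infty)^2$, the operator $\mathcal K$ is a convolution in $\ln x$ with integrable kernel. Since $\mathcal A_\mu x^z=\frac\mu{\mu-z}x^z$, the symbol of $T_0+\mathcal K$ has determinant
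\[
\begin{vmatrix}
\frac{3\kappa-1}\kappa&-2\kappa-\frac{\kappa(\kappa+1)}{q-z}\\[1mm]
2-\frac{\kappa+1}{\kappa+1-z}&-2\kappa-1+\frac{q(\kappa+1)^2}{(q-z)(\kappa+1-z)}
\end{vmatrix}
=-\frac{(2\kappa-1)(\kappa+1)}\kappa\,\frac{(z+1)(z-2\kappa)}{(q-z)(\kappa+1-z)} .
\]
This has no zero on $i\RR$. Hence $T_0+\mathcal K$ is invertible, again by Lemma~\ref{known}(d).

\textbf{Step 3.} We combine the inverses. Extend a bounded sequence $e=(e_j)_{j\ge2J}$ by zero, and let $G=(T_0+\mathcal K)^{-1}e$. Then $T_0G=e-\mathcal KG$ and $|(\mathcal KG)'(x)|\le C\|e\|_\infty/x$. Put $g_j=G(j)$ for $j\ge1$ and $g_j=0$ otherwise. Thus $g-G=O(\|e\|_\infty/J)$ on $[J,\infty)$.

Let $\xi=\mathcal T^{-1}T_0g$. The kernel of $\mathcal T^{-1}T_0$ is summable, and its sum is the identity matrix. Shifting $g$ by $n$ places changes $\mathcal Kg$ on $[J,\infty)$ by at most $C\min(1,|n|/J)\|g\|_\infty$. Therefore, for $j\ge2J$,
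\[
\mathcal M\xi=T_0g+\mathcal Kg+o(\|e\|_\infty)=e+o(\|e\|_\infty).
\]
The map $e\mapsto\xi$ is a matrix of bounded norm, and a Neumann series gives $\mathcal R$.
\end{proof}

We next add towers of arbitrary finite heights $K_j\ge0$; no constant will depend on them. The indices are now $i=(j,k)$ with $j\ge J$ and $0\le k\le K_j$. We write $j$ for $(j,0)$ and $i^+$ for $(j,k+1)$. Terms containing $i^+$ are omitted when $k=K_j$. Enlarge $\xi$ by entries $s_{i^+},t_{i^+}$, and set
\[
\eps_{i^+}^q=\frac\Gamma\alpha\eps_i^\kappa(1+s_{i^+}),\qquad
x_{i^+}=x_i+t_{i^+}\eps_ie_N,\qquad
b^0_{i^+}(x)=\eps_i^{-\kappa}U\Bigl(\frac{x-x_i}{\eps_i}\Bigr).
\]
The corresponding defects are
\begin{equation}\label{Eplus}
\mathcal E_{i^+}=\Bigl(\frac{\eps_i^\kappa}\alpha\bigl(b^0_{i^+}(x_{i^+})-\Gamma\eps_{i^+}^{-q}\bigr),\
-\frac{\eps_i^{\kappa+1}}{2\kappa\alpha}\partial_Nb^0_{i^+}(x_{i^+})\Bigr)
=(s_{i^+},t_{i^+})+O(\|\xi\|_\infty^2).
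\end{equation}
So Lemma~\ref{chain} remains true if $\mathcal M$ and $\mathcal R$ act as the identity on the new entries.

Put $R_i=c_*\eps_i^{-1/\kappa}$ and $B_i=B(x_i,R_i\eps_i)$. Fix $c_*>0$ so small that the doubled balls of the chain are disjoint. Then
\begin{equation}\label{scales}
R_j\asymp j,\qquad \eps_i^2\asymp R_i^{2-N},\qquad
R_{i^+}\asymp R_i^{\kappa/q},\qquad \eps_{i^+}/\eps_i\asymp R_{i^+}^{-2}.
\end{equation}
In particular, $B_{i^+}\subset B_i$ has radius comparable to $\eps_i/R_{i^+}$. The numbers $\bar R_{(j,k)}=j^{(\kappa/q)^k}$ do not depend on $\xi$, and $R_i=\bar R_i^{1+o(1)}$.

We work in $B_*=B(0,2\bar r_J)$. The splitting of $\mathcal N$ is $F_i=\one_{D_i}\mathcal N$, where
\[
D_i=B_i\setminus B_{i^+},\qquad D_0=B_*\setminus\bigcup_iB_i .
\]
Choose the exponents $\gamma\in(N,2N)$ and $\delta\in(0,1)$ of the appendix, and $\sigma\in(0,\frac14)$, so that
\[
1+2\sigma<\frac{N\kappa}{q\gamma},\qquad \delta=\frac1{2q\gamma}.
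\]
For $0<\eta\le\frac14$, let $\mathcal S$ consist of the triples $(\xi,h,(f_i))$ such that $h$ and the $f_i$ are $O(N-1)$-invariant and
\[
\|\xi\|_\infty\le\eta,\qquad \|h\|_H\le1,\qquad
\|f_i\|_Y\le\bar R_i^{-1-\sigma},\qquad \|f_i\|_*\le\bar R_i^{-(N+1)/2}.
\]
In \eqref{ansatz} take $w=w_0+\mathcal Gh$. The second equation of \eqref{system} holds in $B_*\setminus\{0\}$ if $h$ equals
\[
\tilde h=\one_{B_*}\bigl(w^p-w_0^p-pw_0^{p-1}(w-w_0)-aw+F_0\bigr).
\]

\begin{lem}\label{errors}
On $\mathcal S$ we have
\begin{equation}\label{norms}
\|\tilde h\|_H=o(1),\qquad \|\tilde f_i\|_Y\le CR_i^{-1-2\sigma},\qquad
\|\tilde f_i\|_*\le CR_i^{-(N+2)/2},
\end{equation}
and
\begin{equation}\label{mult}
\begin{aligned}
c_0[\tilde f_i]&=\mm\eps_i^\kappa\bigl(b_i^0(x_i)-\Gamma\eps_i^{-q}\bigr)+o(R_i^{2-N}),\\
c_N[\tilde f_i]&=\mm\eps_i^{\kappa+1}\partial_Nb_i^0(x_i)+o(R_i^{-N}).
\end{aligned}
\end{equation}
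\end{lem}
\begin{proof}
\textbf{Step 1.} We estimate the outer source. By Lemma~\ref{inner} and \eqref{scales}, outside $B_j$ we have
\begin{equation}\label{tail}
\Bigl|\nabla^n\Bigl(\sum_kV_{(j,k)}-m_j|x-x_j|^{-2\kappa}\Bigr)\Bigr|
\le Cj^{-1-\sigma}m_j|x-x_j|^{-2\kappa-n},\qquad n=0,1 .
\end{equation}
By \eqref{sums}, the quotient $\sum V_i/w_0$ is bounded on $D_0$, and its spherical mean is $O(|x|^{1/q})$. Also $w=w_0(1+O(|x|^\delta))$ by Lemma~\ref{outer}. Hence $|F_0|\le C\one_{D_0}w_0^{p-1}\sum V_i$, and
\begin{equation}\label{hdecay}
\rho^{\kappa+2-N/\gamma}\|\tilde h\|_{L^\gamma(\rho<|x|<2\rho)}\le C\rho^{2\delta}.
\end{equation}
As $\tilde h$ vanishes outside $B_*$, this proves the first bound in \eqref{norms}.

\textbf{Step 2.} We describe the background on $B_i$. Fix $i$, and write $R=R_i$, $R_+=R_{i^+}$, $\eps=\eps_i$ and $\phi=\phi[f_i]$. In the variable $y=(x-x_i)/\eps$, decompose
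\[
\eps^\kappa v=U+\phi+b+d .
\]
Here $d$ comes from the bubbles above $i$ in its tower, and $b$ from $w$ and all remaining bubbles. Let $b^0(y)=\eps^\kappa b_i^0(x)$. We claim that on $|y|\le R$,
\begin{equation}\label{back}
|\nabla^nb^0|\le CR^{2-N-n}\ \ (n\le3),\qquad
b-b^0=o(R^{2-N}),\qquad \nabla(b-b^0)=o(R^{-N}).
\end{equation}

For $i=j$, the first two assertions follow from \eqref{sums}, \eqref{tail} and Lemma~\ref{outer}. The third asks for an error $o(\bar w_j/r_j)$ in the original variables. Near towers contribute $O(j^{-\sigma}\bar w_j/r_j)$ to that gradient, far towers contribute $O(j^{-1}\bar w_j/r_j)$, and $w-w_0$ contributes $O(r_j^\delta\bar w_j/r_j)$.

Now pass from $i$ to $i^+$. In the variables of $i$, the new difference $b-b^0$ is the old $\phi+b$. Its $C^1$ norm on $|y|\le1$ is $O(\bar R_i^{-1-\sigma}+R_i^{2-N})=o(1)$. The new $b^0$ is $U$. Changing to the variables of $i^+$ multiplies values by $O(R_+^{2-N})$, and each derivative by a further $O(R_+^{-2})$. This proves \eqref{back} by induction, uniformly in the height.

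\textbf{Step 3.} We estimate the inner sources. Let $y_+=t_{i^+}e_N$. On $D_i$ we have
\[
|y-y_+|\ge c/R_+,\qquad 0\le d\le C(R_+|y-y_+|)^{2-N}\le CU .
\]
Use $|(1+x)^p-1-px|\le Cx^p$ for $x\ge0$, the superadditivity of $x^p$, and $\eps^2\asymp R^{2-N}$. Since $U^{p-2}\ge c$, we obtain
\begin{equation}\label{fexp}
\tilde f_i=\one_{D_i}\Bigl(pU^{p-1}b-\eps^2aU
+O\bigl(R^{-N-2}+R^{2-N}U^{p-2}|\phi|+U^{p-1}d\bigr)\Bigr).
\end{equation}
In particular $|\tilde f_i|\le C\one_{D_i}\jy^{-4}(R^{2-N}+d)$. Because $N>6$, integration gives
\[
\|\tilde f_i\|_Y\le C\bigl(R^{-3/2}+R_+^{-N/\gamma}\bigr),\qquad
\|\tilde f_i\|_*\le C\bigl(R^{-(N+2)/2}+R_+^{-(N+2)/2}\bigr).
\]
This completes the proof of \eqref{norms}.

\textbf{Step 4.} We compute the multipliers. Lemma~\ref{inner} gives $c_l[\tilde f_i]=\int\tilde f_iZ_l+O(R^{-N-2})$. Recall that $|Z_0|\le U$ and $|Z_N|\le CU/\jy$.

The first remainder in \eqref{fexp} contributes $O(R^{-N})$ for $l=0$ and $O(R^{-N-1})$ for $l=N$. The second contributes at most
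\[
CR^{2-N}\|\one_{|y|\le R}U^{p-1}\|_*\|\phi\|_{L^{p+1}}
\le CR^{-(N+2)/2}\bar R_i^{-(N+1)/2}=o(R^{-N}).
\]
The third contributes $O(R_+^{2-N})=O(R^{-N-2})$, since $2\kappa^2/q>N+2$. In the two main terms we may replace $D_i$ by the ball $|y|\le R$, at a cost $O(R^{2-N}R_+^{-N})$.

For $l=0$, the formula now follows from \eqref{moments} and \eqref{back}.

For $l=N$, even functions integrate to zero against $Z_N$. Hence $b-b^0$ contributes $o(R^{-N})$. The term $\eps^2aU$ contributes $O(\eps^3)=O(R^{2-N-\kappa})=o(R^{-N})$. In the Taylor expansion of $b^0$, the terms of degree $0$ and $2$ drop out, and the cubic remainder contributes $O(R^{-N-1}\ln R)$. The linear term gives $\mm\partial_Nb^0(0)+O(R^{-N-1})$.
\end{proof}

\textbf{Proof of Theorem~\ref{thm2}.}
Define $\tilde{\mathcal E}$ by replacing, in \eqref{E} and \eqref{Eplus},
\[
b_i^0(x_i)-\Gamma\eps_i^{-q}\ \text{ by }\ \frac{c_0[\tilde f_i]}{\mm\eps_i^\kappa},\qquad
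\partial_Nb_i^0(x_i)\ \text{ by }\ \frac{c_N[\tilde f_i]}{\mm\eps_i^{\kappa+1}} .
\]
On the chain, \eqref{mult} shows that these changes are $o(\bar w_j)$ and $o(\bar w_j/r_j)$. At $i^+$ they are $o(\eps_i^{-\kappa})$ and $o(\eps_i^{-\kappa-1})$. Hence $\tilde{\mathcal E}=\mathcal E+o(1)$. Consider the map
\begin{equation}\label{map}
(\xi,h,(f_i))\longmapsto\bigl(\mathcal R(\mathcal M\xi-\tilde{\mathcal E}),\ \tilde h,\ (\tilde f_i)\bigr).
\end{equation}
Its first component has norm at most $C\eta^2+o(1)$. Fix $\eta$ small and then $J$ large. By \eqref{norms}, the map sends $\mathcal S$ into itself.

The set $\mathcal S$ is closed and convex in a countable product of copies of $\RR$, $H$ and $Y$. Any sequence in $\mathcal S$ has a subsequence along which the entries of $\xi$ converge, and $w$ and each $\phi[f_i]$ converge in $C^1_{\rm loc}$. This follows from $W^{2,\gamma}$ estimates. The series $\sum V_i$ has uniformly small tails away from $0$.

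Along such a subsequence, dominated convergence shows that each $\tilde f_i$ converges in $Y$. By \eqref{hdecay}, $\tilde h$ converges in $H$. The series in $\tilde{\mathcal E}_j$ has terms $O(k^{-\kappa-1})$, and matrices of finite norm preserve bounded entrywise convergence. So the image of \eqref{map} is relatively compact. The same argument, applied to convergent sequences, proves continuity. The Schauder--Tychonoff theorem gives a fixed point.

At the fixed point \eqref{system} holds, and applying $\mathcal M$ gives $\tilde{\mathcal E}=0$. Take differences of consecutive sums in \eqref{E}. It follows that $c_0[f_i]=c_N[f_i]=0$ for all $i=(j,k)$ with $j>2J$. The other multipliers vanish by symmetry. Thus $v$ is a smooth positive solution of \eqref{eq2} in $0<|x|<r_{2J+1}$.

We have $v\ge w$ and $w/w_0\to1$ at $0$. Outside any cone about the positive $x_N$-axis, \eqref{sums} and \eqref{tail} give $\sum V_i/w_0\to0$. Finally, choose the heights at the outset so that
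\[
\bar R_{(j,K_j)}\ge j\max\{\Phi(\rho):\bar r_j/2\le\rho\le2\bar r_j\}.
\]
At $P_j=x_{(j,K_j)}$ we then have $v\ge\frac\alpha2\eps_{(j,K_j)}^{-\kappa}\ge\bar R_{(j,K_j)}\ge j\,\Phi(r(P_j))$. The function $u=\varrho^{-\kappa}v$ has all the stated properties.\qed

\section{Proof of Theorem \ref{thm3}}\label{S4}

Now $N=6$, $p=\kappa=2$ and $a(0)>0$. Let $\omega$ range over the seventh roots of unity in $\RR^2\times\{0\}\subset\RR^6$. We place bubbles of mass $m_j=\alpha\eps_j^2$ at the points $r_j\omega$. All objects will be invariant under the product of the dihedral group of the heptagon and $O(4)$. This group fixes no nonzero vector, so an invariant $C^1$ function has zero gradient at the origin.

The potential felt by the bubble at $r_je_1$, measured from its value at the pole, is
\[
\Pi_j(x)=\sum_i m_i\biggl(\ \sum_{\omega:\,(i,\omega)\ne(j,1)}|x-r_i\omega|^{-4}-7r_i^{-4}\biggr).
\]
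We want $\Pi_j$ and $\partial_1\Pi_j$ to vanish at $r_je_1$. For $0<t<1$,
\[
\frac17\sum_\omega|1-t\omega|^{-4}=\sum_{l\ge0}n_lt^l,\qquad
n_l=\sum_{\substack{k+k'=l,\ k,k'\ge0\\7\mid k-k'}}(k+1)(k'+1).
\]
In particular $n_0=1$, $n_1=0$, $n_2=4$ and $n_{l+2}\ge n_l$. Also $\sum_{\omega\ne1}|1-\omega|^{-4}=4$, by the identity $\sum_{k=1}^{n-1}\csc^4(\pi k/n)=(n^2-1)(n^2+11)/45$.

Put $\tau_j=\ln r_j$, $\mu_j=m_j/r_j^2$, and
\[
g(\tau)=\sum_ln_le^{-(l+2)|\tau|}-e^{2\tau},\qquad\tau\ne0 .
\]
Let $\mathcal E_j$ consist of the value and the derivative of $e^{2\tau}\Pi_j(e^\tau e_1)/(7\mu_j)$ at $\tau=\tau_j$. The other six points of the $j$th heptagon contribute an even function of $\tau-\tau_j$. Hence
\begin{equation}\label{E6}
\mathcal E_j=\Bigl(-\frac37,\,-2\Bigr)+\sum_{i\ne j}\frac{\mu_i}{\mu_j}\bigl(g,g'\bigr)(\tau_j-\tau_i).
\end{equation}

\begin{lem}\label{hept}
There are $\rho\ge\sqrt8$ and $\beta\in(0,2)$ such that
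\[
\bar r_j=\rho^{-j},\qquad\bar\mu_j=\bar r_j^{2+\beta}\qquad(j\in\ZZ)
\]
solve $\mathcal E=0$. Let $\mathcal M$ be the linearization at this solution in $\xi=(s_j,t_j)$, where $\mu_j=\bar\mu_j(1+s_j)$ and $r_j=\bar r_je^{t_j}$. For every sufficiently small $\sigma>0$, the operator $\bar r^{-\sigma}\mathcal M\bar r^\sigma$ and its inverse are convolutions with summable kernels.
\end{lem}
\begin{proof}
Put $E(x)=(\rho^x-1)^{-1}$, so that $E(-x)=-1-E(x)$. Define meromorphic functions on $\mathbb C$ by
\[
S_k(z)=\sum_{l\ge0}n_l(l+2)^k\bigl(E(l+2-z)+(-1)^kE(l+2+z)\bigr).
\]
Summing geometric series gives
\begin{equation}\label{geo}
\sum_{n\ne0}\rho^{-zn}g^{(k)}(n\ln\rho)=2^k+S_k(z)\qquad(2<\operatorname{Re}z<4).
\end{equation}
With $z_0=2+\beta$, the equations become $S_0(z_0)=-\frac47$ and $S_1(z_0)=0$.

\textbf{Step 1.} We solve them. They are equivalent to $P=F=0$, where
\begin{align*}
P&=\tfrac47+E(-\beta)+\sum_{l\ge2}n_lE(l-\beta)+\sum_{l\ge0}n_lE(l+4+\beta),\\
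F&=-\tfrac87+\sum_{l\ge2}l\,n_lE(l-\beta)-\sum_{l\ge0}(l+4)n_lE(l+4+\beta).
\end{align*}
The function $F$ is strictly increasing in $\beta\in[0,2)$ and tends to $+\infty$ as $\beta\to2$. With $n_l=0$ for $l<0$,
\[
F|_{\beta=0}=-\tfrac87+\sum_{l\ge2}l(n_l-n_{l-4})E(l).
\]
This decreases strictly from $+\infty$ to $-\frac87$ as $\rho$ runs over $(1,\infty)$. At its zero $\rho_0$ we have $E(2)\le\frac17$, so $\rho_0^2\ge8$.

For $\rho>\rho_0$, the equation $F=0$ therefore defines a continuous function $\beta(\rho)\in(0,2)$. As $\rho\downarrow\rho_0$ we have $\beta\to0$, and hence $P\to-\infty$. As $\rho\to\infty$, the equation $F=0$ forces $E(2-\beta)\to\frac17$. Then $\beta\to2$ and $P\to\frac47-1+\frac47>0$. So $P$ vanishes for some $\rho>\rho_0$.

\textbf{Step 2.} We study the linearization. By \eqref{geo}, $\mathcal M$ acts on $\xi_j=\bar r_j^{z-z_0}\xi_0$ through a matrix with determinant
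\[
D(z)=\bigl(S_0(z)+\tfrac47\bigr)\bigl(S_2(z_0)-S_2(z)\bigr)+S_1(z)^2 .
\]
We show that $D(0)>0$. Since $S_0(0)>0$ and $S_1(0)=0$, it is enough to prove $S_2(z_0)>S_2(0)$.

Let $L=E(2+z_0)-E(2-z_0)>1$. The equation $S_1(z_0)=0$ reads
\[
\sum_{l\ge2}n_l(l+2)\bigl(E(l+2-z_0)-E(l+2+z_0)\bigr)=2L .
\]
For $x\ge\ln8$ we have $\cosh x-1\ge\frac79\sinh x$. Expanding $E$ in geometric series, we find for $l\ge2$ that
\[
E(l+2-z_0)+E(l+2+z_0)-2E(l+2)\ge\tfrac79\bigl(E(l+2-z_0)-E(l+2+z_0)\bigr).
\]
The terms with $l\ge2$ in $S_2(z_0)-S_2(0)$ thus add up to at least $\frac{56}9L$. The term $l=0$ is at least $-4L-8E(2)\ge-4L-\frac87$. The total is positive.

So $D$ is meromorphic, not identically zero, and periodic with period $2\pi i/\ln\rho$. For all small $\sigma>0$ it has no zero on the line $\operatorname{Re}z=z_0+\sigma$. Lemma~\ref{known}(d) finishes the proof.
\end{proof}

\textbf{Proof of Theorem~\ref{thm3}.}
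Fix $\gamma\in(6,12)$, and fix $\sigma<\min(\frac18,\frac{2-\beta}4)$ as in Lemma~\ref{hept}.

\textbf{Step 1.} We set up the unknowns. Let $|\xi_j|\le\bar r_j^\sigma$ for $j\in\ZZ$, and keep only the heptagons with $j\ge J$. The $i$th term of \eqref{E6}, and its first two derivatives in $\xi$, are $O((\bar r_j/\bar r_i)^{2-\beta})$ for $i<j$ and $O((\bar r_i/\bar r_j)^\beta)$ for $i>j$. The quadratic terms therefore add up to $O(\bar r_j^{2\sigma})$. Omitting the heptagons with $i<J$ costs $O((\bar r_j/\bar r_J)^{2-\beta})$. Hence
\begin{equation}\label{lin6}
\mathcal E_j=(\mathcal M\xi)_j+O(\bar r_j^{2\sigma})\qquad(j\ge2J).
\end{equation}

Let $R_j$ be the value of $r_j/(10\eps_j)$ at $\xi=0$. Thus $R_j\asymp r_j^{-1-\beta/2}$ and $\eps_j^2r_j^\beta\asymp R_j^{-4}$. For $i=(j,\omega)$, put $x_i=r_j\omega$ and $B_i=B(x_i,R_j\eps_j)$. The doubled balls are disjoint. Take an equivariant family $(f_i)$, and an invariant $h$ supported in $B_*=B(0,2\bar r_J)$, with
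\[
\operatorname{supp}f_i\subset\{|y|\le R_j\},\qquad \|f_i\|_Y\le R_j^{-5/4},\qquad |h|\le a(0)^2 .
\]
Let $\psi$ be the Newtonian potential of $h$ minus its value at $0$. By symmetry $\nabla\psi(0)=0$, so $|\nabla\psi(x)|\le C|x|\,|\ln|x||$ in $B_*$. In \eqref{ansatz} take
\[
w=\tfrac12a(0)-\sum_iV_i(0)+\psi .
\]
With $b_i=v-V_i$, split $\mathcal N$ by setting $F_i=\one_{B_i}(2b_i-a)V_i$ and $F_0=\mathcal N-\sum F_i$. Put $\tilde h=\one_{B_*}(w^2-aw+F_0)$.

Since $p=2$, the function $F_0$ contains no factor $V_i$ on $B_i$. Also $\sum_i\one_{B_i^c}V_i\le C\bar r_J^\beta$. As $J\to\infty$, we thus have $w\to a(0)/2$ and $F_0\to0$ uniformly in $B_*$. In particular $w>0$ and $|\tilde h|\le a(0)^2$.

\textbf{Step 2.} We expand the background. For $i=(k,\omega)$, let $e_i=V_i-m_k|x-x_i|^{-4}$. Outside $B_i$ we have $-\Delta e_i=V_i^2$. By Lemma~\ref{inner} and interior estimates, outside the doubled ball
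\[
|\nabla^ne_i|\le Cr_k^{2\sigma}m_k|x-x_i|^{-4-n},\qquad n\le2 .
\]
Let $x\in B_{(j,1)}$. For $k<j$, the gradient of $\sum_\omega e_{(k,\omega)}$ vanishes at $0$. So $\sum_\omega(e_{(k,\omega)}(x)-e_{(k,\omega)}(0))=O(r_k^{\beta+2\sigma-2}r_j^2)$. Each heptagon with $k\ge j$ contributes $O(r_k^{\beta+2\sigma})$. The gradients obey the same bounds divided by $r_j$. Summing, and using $\beta+2\sigma<2$, we get on $B_{(j,1)}$
\begin{equation}\label{back6}
\bigl|\nabla^n\bigl(b_{(j,1)}-\tfrac12a-\Pi_j\bigr)\bigr|\le Cr_j^{\beta+2\sigma-n}\quad(n\le1),\qquad
|\nabla^n\Pi_j|\le Cr_j^{\beta-n}\quad(n\le2).
\end{equation}

\textbf{Step 3.} We compute the multipliers. For $i=(j,1)$ and $R=R_j$,
\[
\tilde f_i=\one_{|y|\le R}\,\eps_j^2(2b_i-a)(U+\phi[f_i]).
\]
By \eqref{back6}, $|\tilde f_i|\le CR^{-4}U$. Hence $\|\tilde f_i\|_Y\le CR^{-3/2}$ and $\|\tilde f_i\|_*\le CR^{-3}$. The term containing $\phi[f_i]$ contributes $O(R^{-21/4})$ to each multiplier, and $R^{-1/4}\le Cr_j^{2\sigma}$. Expand $\Pi_j$ at $x_i$, and use \eqref{moments}, \eqref{back6} and the oddness of $Z_1$. This gives
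\[
\frac{c_0[\tilde f_i]}{\mm\eps_j^2}=\Pi_j(x_i)+O(r_j^{\beta+2\sigma}),\qquad
\frac{c_1[\tilde f_i]}{\mm\eps_j^3}=\partial_1\Pi_j(x_i)+O(r_j^{\beta+2\sigma-1}).
\]
The other multipliers vanish by symmetry.

Define $\tilde{\mathcal E}_j$ like $\mathcal E_j$, with these two quotients in place of $\Pi_j(x_i)$ and $\partial_1\Pi_j(x_i)$. Then \eqref{lin6} also holds for $\tilde{\mathcal E}_j$.

\textbf{Step 4.} We conclude. For large $J$, the map
\[
(\xi,h,(f_i))\longmapsto\bigl(\mathcal M^{-1}\one_{j\ge2J}(\mathcal M\xi-\tilde{\mathcal E}),\ \tilde h,\ (\tilde f_i)\bigr)
\]
preserves the closed convex set defined in Step 1. Give $h$ the topology of $L^\gamma(B_*)$. As for \eqref{map}, the map is continuous in the product topology and has relatively compact image. So it has a fixed point.

At that point \eqref{system} holds, and all multipliers with $j\ge2J$ vanish. Thus $v$ is a positive solution of \eqref{eq2} in $0<|x|<r_{2J}$. Fatou's lemma gives
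\[
\liminf_{x\to0}v\ge w(0)+\sum_iV_i(0)=\tfrac12a(0).
\]
By dominated convergence, $v$ tends to this value along the $x_3$-axis. On the other hand, $v(r_je_1)\ge\frac\alpha2\eps_j^{-2}\ge cr_j^{-4-\beta}$. Since $a(0)=6-\lambda$, the function $u=\varrho^{-2}v$ is the required solution.\qed

\section{Appendix}

We first state the published results used above.

\begin{lem}\label{known}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textnormal{\cite{CGS}} Every positive solution of $-\Delta v=v^p$ in $\RR^N$ equals $\eps^{-\kappa}U((x-x_0)/\eps)$ for some $\eps>0$ and $x_0$. Every positive solution in $\RR^N\setminus\{0\}$ with a nonremovable singularity equals $|x|^{-\kappa}\psi(\ln|x|)$ for a Fowler profile $\psi$.
\item \textnormal{\cite{BE}} The kernel of $\mathcal L$ in $\dot H^1(\RR^N)$ is spanned by $Z_0,\dots,Z_N$.
\item \textnormal{\cite{BL}} Let $v\ge0$ be $C^2$ in a punctured ball, with $\Delta v\le Cv$. Then $v$ and its pointwise Laplacian are integrable near $0$, and the distributional Laplacian differs from the pointwise one by a nonpositive multiple of the Dirac mass.
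\item \textnormal{(Wiener's lemma \cite{R})} Consider a convolution on $\ZZ$ with summable matrix kernel, or the sum of an invertible constant matrix and a convolution on $\RR$ with integrable matrix kernel. If its Fourier symbol is everywhere invertible, it has an inverse of the same form.
\end{enumerate}
\end{lem}
The matrix case of (d) follows from the scalar case by Cramer's rule.

Fix $\gamma\in(N,2N)$. Let $X\subset C^1(\RR^N)$ and $Y\subset L^\gamma(\RR^N)$ be the Banach spaces with norms
\[
\|\phi\|_X=\sup\frac{|\phi|+\jy|\nabla\phi|}U,\qquad \|f\|_Y=\|\jy^{N-1/2}f\|_{L^\gamma},
\]
and put $\|f\|_*=\|f\|_{L^{2N/(N+2)}}$.

\begin{lem}\label{inner}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $f\in Y$ there are unique $\phi\in X$ and $c\in\RR^{N+1}$ such that $\mathcal L\phi=f-\sum c_l\chi_l$ and $\int\phi\chi_l=0$ for all $l$. They satisfy $c_l=\int fZ_l$ and
\begin{equation}\label{linest}
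\|\phi\|_X\le C\|f\|_Y,\qquad\|\phi\|_{L^{p+1}}\le C\|f\|_* .
\end{equation}
\item For small $f\in Y$ there is a unique small solution $\phi=\phi[f]\in X$, $c_l=c_l[f]$ of
\[
-\Delta(U+\phi)=(U+\phi)^p+f-\sum_lc_l\chi_l,\qquad\int\phi\chi_l=0 .
\]
It depends continuously and $O(N)$-equivariantly on $f$. It satisfies \eqref{linest} and
\[
\Bigl|c_l[f]-\int fZ_l\Bigr|\le C\|f\|_*^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) The integral of $|f|$ over a dyadic annulus of radius $R\ge1$ is at most $CR^{1/2-N/\gamma}\|f\|_Y$. These bounds are summable because $\gamma<2N$. Together with H\"older's inequality and $\gamma>N$, this shows that the Newtonian potential maps $Y$ to $X$. It also maps $L^{2N/(N+2)}$ to $\dot H^1\subset L^{p+1}$.

The operator $(-\Delta)^{-1}pU^{p-1}$ is compact on $X$ and on $L^{p+1}$. So in both spaces the system for $(\phi,c)$ is Fredholm of index zero. Testing with $Z_l$ gives $c_l=\int fZ_l$, and then Lemma~\ref{known}(b) shows that the system is injective. The two solutions agree because $X\subset L^{p+1}$.

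(b) For $\|\phi\|_X\le\frac12$, the function $n(\phi)=(U+\phi)^p-U^p-pU^{p-1}\phi$ satisfies $|n(\phi)|\le CU^{p-2}\phi^2$. The map $n:X\to Y$ has small Lipschitz constant near $0$. The contraction principle gives existence, uniqueness, continuity, equivariance and the first bound in \eqref{linest}. The second follows from $\|n(\phi)\|_*\le C\|\phi\|_X\|\phi\|_{L^{p+1}}$. Finally, $|\int n(\phi)Z_l|\le C\int U^{p-1}\phi^2\le C\|\phi\|_{L^{p+1}}^2$.
\end{proof}

For $0<\delta<1$, let $H$ be the space of functions on $\RR^N\setminus\{0\}$ with finite norm
\[
\|h\|_H=\sup_{\rho>0}\rho^{\kappa+2-\delta-N/\gamma}\|h\|_{L^\gamma(\rho<|x|<2\rho)} .
\]

\begin{lem}\label{outer}
There is a linear $O(N)$-equivariant map $\mathcal G$ on $H$ such that $\psi=\mathcal Gh$ satisfies
\[
-\Delta\psi-p\kappa^2|x|^{-2}\psi=h\quad\text{in }\RR^N\setminus\{0\},\qquad
|\psi|+|x||\nabla\psi|\le C\|h\|_H|x|^{\delta-\kappa}.
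\]
\end{lem}
\begin{proof}
Put $t=\ln|x|$, $\Psi=|x|^\kappa\psi$ and $G=|x|^{\kappa+2}h$. The equation becomes $-\Psi_{tt}+\mathsf A\Psi=G$, where $\mathsf A=-\Delta_\theta-(N-2)$. For the spherical mean, take
\[
-\frac1{\sqrt{N-2}}\int_{-\infty}^t\sin\bigl(\sqrt{N-2}\,(t-t')\bigr)\overline G(t')\,dt' .
\]
On functions of mean zero we have $\mathsf A\ge1$, and we convolve with $\frac12\mathsf A^{-1/2}e^{-|t|\sqrt{\mathsf A}}$. Since $0<\delta<1$, both parts have $L^2(S^{N-1})$ norm at most $C\|h\|_He^{\delta t}$. Interior $W^{2,\gamma}$ estimates give the $C^1$ bound.
\end{proof}

\end{document}
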